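\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exple}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\dR}{\mathbb R}
\newcommand{\dB}{\mathbb B}
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eqd}{\stackrel{(fdd)}{=}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\sloppy

\title[Locally operator scaling random fields]{Tangent fields and H\"older regularity for locally operator scaling random fields}
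\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the anisotropic scaling of a random field can vary in space. For an arbitrary real random field, at almost every point, any nondegenerate tangent field obtained by linear changes of scale is operator scaling and has stationary increments for a nilpotent group law on $\rd$. This law is the usual addition unless an eigenvalue of the exponent is a sum of two eigenvalues, and every homogeneous group occurs. We then give a necessary and sufficient condition for a Borel matrix function $E(x)$ to be almost everywhere the local scaling exponent of some random field. When it holds, the field can be chosen Gaussian or stable, with continuous paths. For smooth $E$ the condition is a first order differential constraint. In the plane it says that, for directional H\"older exponents $H_1\ge H_2$, the direction of higher regularity can bend only where $H_1\le 2H_2$.
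\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real $d\times d$ matrix whose eigenvalues have positive real parts. A real random field $Y$ on $\rd$ is \emph{operator scaling} for $E$ when
\begin{equation}\label{OS}
\{Y(c^Eu);\,u\in\rd\}\eqd\{cY(u);\,u\in\rd\}\qquad\text{for all }c>0 .
\end{equation}
Gaussian and stable fields with this property and with stationary increments were constructed in \cite{BMS}. They serve as models for anisotropic media such as aquifers and bones \cite{Benson,BE}. Bierm\'e and Lacaux \cite{BL} showed that the regularity of the harmonizable ones can be read off the spectrum of $E$: along an eigenvector with eigenvalue $a>1$, the critical H\"older exponent is $1/a$. Finer moduli of continuity were obtained in \cite{BL15,LWX}.

In these models the directions and the exponents are the same everywhere, whereas geological layers and bone fibres bend. One therefore wants $E$ to depend on the position, as the Hurst index does for multifractional Brownian motion \cite{BJR,PLV}. This means asking for a field $X$ such that
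\begin{equation}\label{LOS}
\frac{X(x+r^{E(x)}u)-X(x)}{r}\longrightarrow Y_x(u)\quad\text{in distribution, as }r\to0 .
\end{equation}
Bierm\'e, Lacaux and Scheffler \cite{BLS} obtained such fields for Lipschitz maps $E$ with commuting values. Commuting matrices preserve each other's eigenspaces, so the exponents may then vary but the directions cannot turn. Fields with a turning orientation were built in \cite{Pol1,Pol2}, but their tangent fields are self-similar under scalar dilations. Two basic questions remain. Which limits $Y_x$ can appear, and which functions $E$ can be prescribed?

For scalar dilations the first question was answered by Falconer \cite{Fal1,Fal2}: at almost every point, a tangent field is self-similar and has stationary increments. Shen, Stoev and Hsing \cite{SSH} extended this to higher order increments and to operator normalizations of the values, the parameter being still dilated by scalars. One might expect that matrix dilations also lead to stationary increments, and that any smooth function $E$ can be prescribed. Both expectations are false, and we find the correct statements.

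Our first result, Theorem~\ref{structure}, concerns an arbitrary random field and arbitrary linear changes of scale. At almost every point, a nondegenerate tangent field is operator scaling, and its increments are stationary for a nilpotent group law of the form $u*v=u+A(u)v$. This law is the usual addition unless an eigenvalue of the exponent is a sum of two eigenvalues. So the operator scaling fields with stationary increments are the only local models away from resonances. At resonances there are others, and every homogeneous group occurs.

Our second result, Theorem~\ref{charac}, answers the second question for all Borel functions $E$ whose eigenvalues have real parts larger than $1$, which is the range considered in \cite{BL}. It gives a condition on $E$ alone that is necessary for \eqref{LOS} to hold almost everywhere, whatever the law of $X$. The same condition suffices to build Gaussian and stable fields with continuous paths. For smooth $E$ it reduces to the existence, at almost every point, of
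$$
\lim_{r\to0}\ r^{-E(x)}\,dE_x\bigl(r^{E(x)}u\bigr)\,r^{E(x)}
$$
(Theorem~\ref{smooth}). In particular, let $e_1,\dots,e_d$ be a smooth frame and write $\partial_{e_i}e_j=\sum_k\Gamma_{ij}^ke_k$. A field with smooth Hurst indices $H_j(x)$ in the directions $e_j(x)$ exists if and only if
$$
\Gamma_{ij}^k=0\quad\text{wherever}\quad \frac1{H_k}>\frac1{H_i}+\frac1{H_j}.
$$
This constraint already follows from the H\"older regularity of the moments of the increments, without any convergence assumption (Corollary~\ref{frames}).

One of our tools is the principle that tangents of tangents are tangents, due to Preiss \cite{Preiss} and used for random fields by Falconer. Le Donne \cite{LD} deduced from it that unique tangents of doubling metric spaces are almost everywhere homogeneous. The link between dilations and nilpotent groups goes back to Siebert \cite{Siebert}; see also \cite{Buliga,LDNG}. Here no doubling geometry is given in advance: the ellipsoids $x+r^{E(x)}\dB$, with $\dB$ the unit ball, may cross in an arbitrary way, and Lebesgue's density theorem may fail for them. We show that the existence of tangent fields forces them, on a countable family of sets, to have the engulfing property that is postulated in the theory of ellipsoid covers \cite{DDP,BLW}. The other tool is a moving average over positions and scales, in the spirit of the random wavelet expansions of \cite{Chi}.

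Section~\ref{TF} defines tangent fields. Sections~\ref{PC} and~\ref{AG} collect the tools, namely ellipsoids and affine group laws. The structure theorem is proved in Section~\ref{ST} and the characterization of exponents in Section~\ref{MA}. Section~\ref{HR} treats smooth exponents and H\"older regularity. Four technical lemmas are proved in the Appendix.

\section{Tangent fields}\label{TF}

Throughout, $U$ is an open subset of $\rd$, and fields on $U$ are extended by $0$. We write $\dB$ for the closed Euclidean unit ball, $|\cdot|$ for the Euclidean norm and for Lebesgue measure, $|\cdot|^*$ for outer measure and $\|\cdot\|$ for operator norms. Let $\cE$ be the set of real $d\times d$ matrices whose eigenvalues have positive real parts. For $E\in\cE$ we have $\rd=\bigoplus_aW_a$, where $W_a$ is the real invariant subspace associated with the eigenvalues of real part $a$.

A real field $Y$ on $\rd$ is \emph{nondegenerate} if $\dP(Y(u)\ne0)>0$ for all $u\neq0$. Let $\cF$ be the set of laws of stochastically continuous nondegenerate fields with $Y(0)=0$. For two fields on $\rd$ put
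$$
\Delta(Y,Y')=\sum_{k\ge1}2^{-k}\sup_{u^1,\dots,u^k\in k\dB}\pi_k\bigl((Y(u^i))_{i\le k},(Y'(u^i))_{i\le k}\bigr),
$$
where $\pi_k$ is the Prokhorov distance between laws on $\dR^k$. The metric space $(\cF,\Delta)$ is separable, since it embeds in a countable product of spaces of continuous maps from a compact set to a separable metric space.

For $Y\in\cF$ we write $Y_n\Rightarrow Y$ if $\Delta(Y_n,Y)\to0$. Equivalently, $(Y_n(u_n^i))_{i\le k}$ converges in distribution to $(Y(u^i))_{i\le k}$ whenever $u_n^i\to u^i$. This is weaker than convergence in distribution in $C(\rd)$, and it requires no regularity of the paths.

\begin{defi}\label{deftan}
Let $X$ be a real random field on $U$ and $x\in U$. A field $Y\in\cF$ is a \emph{tangent field} of $X$ at $x$ if there are invertible matrices $D_r$, $0<r\le1$, tending to $0$ with $r$, such that
\begin{equation}\label{tan}
X_{x,r}\Rightarrow Y\ \text{ as }r\to0,\qquad\text{where }\ X_{x,r}(u)=\frac{X(x+D_ru)-X(x)}r .
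\end{equation}
If one can take $D_r=r^E$ with $E\in\cE$, then $X$ is \emph{locally operator scaling at $x$ with exponent $E$}.
\end{defi}

In the latter case $X_{x,r}(c^Eu)=cX_{x,cr}(u)$, so $Y$ satisfies \eqref{OS}. Nondegeneracy means that $D_r$ captures the size of the increments in all directions. Without it, a constant field would have every exponent.

\begin{exple}
The harmonizable fields of \cite{BMS,BL} are their own tangent fields at every point, with a constant exponent. So are the moving average stable fields in dimension $d\ge2$, although their paths are unbounded on every ball \cite{BL}.
\end{exple}

\begin{exple}\label{exframe}
Let $e_1,\dots,e_d$ be $C^\infty$ vector fields forming a basis at each point of $U$, and let $H_j:U\to(0,1)$ be $C^\infty$ functions. Put $a_j=1/H_j$ and define $E(x)$ by $E(x)e_j(x)=a_j(x)e_j(x)$. If $X$ is locally operator scaling at $x$ with exponent $E(x)$, its tangent field is self-similar with index $H_j(x)$ along $e_j(x)$.
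\end{exple}

\section{Polar coordinates and ellipsoids}\label{PC}

Let $E\in\cE$. By \cite[Chapter 6]{MS}, there is a compact set $S_E\subset\rd\setminus\{0\}$ such that each $u\neq0$ can be written uniquely as $u=\tau_E(u)^E\ell_E(u)$ with $\tau_E(u)>0$ and $\ell_E(u)\in S_E$. The radial part $\tau_E$ is continuous, and it tends to $0$ at the origin and to $\infty$ at infinity.

Suppose that $Y\in\cF$ is operator scaling for $E$. The sets $\{\theta:\dP(|Y(\theta)|>1/n)>1/n\}$ are open, increase with $n$ and cover $S_E$. Hence one of them contains $S_E$. As $Y(u)$ has the law of $\tau_E(u)Y(\ell_E(u))$, there is $p>0$ such that
\begin{equation}\label{growth}
\liminf_{|u|\to\infty}\dP(|Y(u)|>T)>3p\qquad\text{for all }T>0 .
\end{equation}

For an affine map $g$ put $Y^g(u)=Y(g(u))-Y(g(0))$, so that $(Y^g)^h=Y^{g\circ h}$. We need a convergence of types lemma.

\begin{lemma}\label{types}
Let $Y,Y'\in\cF$ and let $g_n(v)=b_n+M_nv$ be invertible affine maps. Suppose that $Y_n\Rightarrow Y$ and $Y_n^{g_n}\Rightarrow Y'$. Suppose also that $b_n=0$ for all $n$, or that $(b_n)$ is bounded and $Y$ is operator scaling. Then a subsequence of $(g_n)$ converges to an invertible affine map $g$, and $Y^g\eqd Y'$.
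\end{lemma}
\begin{proof} See the Appendix. \end{proof}

The next statement is of Lamperti type; compare \cite{DP,DMP}.

\begin{prop}\label{lamperti}
Every tangent field is operator scaling for some $E\in\cE$.
\end{prop}
\begin{proof}
Let $Y$ satisfy \eqref{tan}. The pairs $(M,c)$ such that $Y\circ M\eqd cY$ form a closed subgroup of $GL_d(\dR)\times(0,\infty)$. Since $X_{x,r}\circ(D_r^{-1}D_{cr})=cX_{x,cr}\Rightarrow cY$, Lemma~\ref{types} shows that this Lie group projects onto $(0,\infty)$. So does its Lie algebra onto $\dR$, which gives a matrix $E$ satisfying \eqref{OS}.

If $E\notin\cE$, there are $u\in\rd$, $c_n\to0$ and $\lambda_n\in[0,1]$ such that $\lambda_nc_n^Eu\to\theta\ne0$. But $Y(\lambda_nc_n^Eu)$ has the law of $c_nY(\lambda_nu)$, which tends to $0$ in probability. Thus $Y(\theta)=0$ almost surely, a contradiction.
\end{proof}

Now let invertible matrices $D_r(x)$, tending to $0$ with $r$, be given for each $x$ in a set $F\subset\rd$. Define the ellipsoids
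$$
B(x,r)=x+D_r(x)\dB,\qquad B^R(x,r)=x+R\,D_r(x)\dB .
$$
They have the \emph{engulfing property} on $F$ if there are $R\ge1$ and $r_0>0$ such that, for $x,y\in F$ and $r,s\le r_0$ with $s\le2r$,
\begin{equation}\label{engulf}
B(y,s)\cap B(x,r)\neq\emptyset\ \Longrightarrow\ B(y,s)\subset B^R(x,r).
\end{equation}
The usual covering argument then gives a density theorem. No measurability is needed.

\begin{lemma}\label{density}
If the engulfing property holds on $F$, then for almost every $x\in F$
$$
\lim_{r\to0}\frac{|F\cap B(x,r)|^*}{|B(x,r)|}=1 .
$$
\end{lemma}
\begin{proof} See the Appendix. \end{proof}

\section{Affine group laws}\label{AG}

\begin{defi}
Let $E\in\cE$. An \emph{$E$-product} is a linear map $L$ from $\rd$ to the real $d\times d$ matrices such that, for all $u,v\in\rd$,
\begin{equation}\label{prod}
[L(u),L(v)]=L\bigl(L(u)v-L(v)u\bigr),\qquad [E,L(u)]=L(Eu).
\end{equation}
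\end{defi}

The first identity says that $(u,v)\mapsto L(u)v$ is a left-symmetric algebra \cite{Burde}, and the second that $E$ is a derivation of it. After complexification, the product of generalized eigenvectors for $\lambda$ and $\mu$ therefore lies in the generalized eigenspace of $\lambda+\mu$. We call $E$ \emph{nonresonant} if none of its eigenvalues is a sum of two eigenvalues, distinct or not. In that case $L=0$. In all cases $L(W_a)W_b\subset W_{a+b}$. Hence $L(u)$ is \emph{raising}, by which we mean that it maps each $W_b$ into $\bigoplus_{a>b}W_a$.

We identify the Lie algebra of the affine group with the pairs $(Z,b)$, that is, with the matrices $\left(\begin{smallmatrix}Z&b\\0&0\end{smallmatrix}\right)$.

\begin{lemma}\label{law}
Let $L$ be an $E$-product. The maps $\exp(L(b),b)$, $b\in\rd$, form a nilpotent group which acts simply transitively on $\rd$. Write the element sending $0$ to $u$ as
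$$
v\longmapsto u*v=u+A(u)v .
$$
Then $*$ is a group law on $\rd$ with Lie bracket $L(u)v-L(v)u$. The map $A$ is polynomial, the matrices $A(u)^{\pm1}-I$ are raising, and
$$
A(u)=I+L(u)+O(|u|^2),\quad A(u*v)=A(u)A(v),\quad A(c^Eu)=c^EA(u)c^{-E}.
$$
\end{lemma}
\begin{proof} See the Appendix. \end{proof}

Thus $(\rd,*)$ is a homogeneous group with dilations $c^E$. We say that $Y$ has \emph{$*$-stationary increments} if $Y(u*\cdot)-Y(u)\eqd Y$ for all $u$.

For $Y\in\cF$, let $G(Y)$ be the closed group of invertible affine maps $g$ such that $Y^g\eqd Y$. Let $K(Y)$ be the subgroup fixing $0$. Denote their Lie algebras by $\mathfrak g$ and $\mathfrak k$.

\begin{prop}\label{sym}
Let $Y\in\cF$ be operator scaling for $E\in\cE$.
\begin{enumerate}
\item[(i)] The group $K(Y)$ is compact and is normalized by the matrices $c^E$. The form $-\tr Z^2$ is positive definite on $\mathfrak k$, and each $Z\in\mathfrak k$ preserves every $W_a$.
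\item[(ii)] Suppose that the orbit of $0$ under $G(Y)$ is a neighborhood of $0$. Then there is a unique $E$-product for which $Y$ has $*$-stationary increments. The elements of $G(Y)$ are the maps $v\mapsto u+A(u)kv$ with $u\in\rd$ and $k\in K(Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Compactness follows from Lemma~\ref{types} with $Y_n=Y$. By \eqref{OS}, $c^E$ normalizes $G(Y)$ and $K(Y)$. The elements of $\mathfrak k$ are skew-symmetric for some inner product, so $-\tr Z^2$ is positive definite on $\mathfrak k$. This form is invariant under conjugation by $c^E$. Hence $Z\mapsto[E,Z]$ has purely imaginary eigenvalues on $\mathfrak k$. The matrices belonging to the purely imaginary part of the spectrum of $[E,\cdot\,]$ are exactly those that preserve every $W_a$.

(ii) The derivation $\delta(Z,b)=([E,Z],Eb)$ preserves $\mathfrak g$. Since the orbit of $0$ has interior points, the map $(Z,b)\mapsto b$ sends $\mathfrak g$ onto $\rd$. Its kernel is $\mathfrak k$, and it intertwines $\delta$ and $E$. Let $\mathfrak n\subset\mathfrak g$ be the invariant subspace associated with the eigenvalues of $\delta$ of positive real part. By (i), $\mathfrak g=\mathfrak n\oplus\mathfrak k$. So $\mathfrak n=\{(L(b),b):b\in\rd\}$ for a linear map $L$. Because $\delta$ is a derivation, $\mathfrak n$ is a subalgebra, and this is the first identity in \eqref{prod}. The invariance of $\mathfrak n$ under $\delta$ is the second.

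As $\exp\mathfrak n\subset G(Y)$ acts transitively, $Y$ has $*$-stationary increments and $G(Y)=(\exp\mathfrak n)K(Y)$. Finally, let $L'$ be another $E$-product with this property. Its graph is a $\delta$-invariant subspace of $\mathfrak g$ on which $\delta$ is conjugate to $E$. So the graph lies in $\mathfrak n$, and $L'=L$.
\end{proof}

\section{Structure of tangent fields}\label{ST}

We can now state the first main result. Nothing is assumed on the law of $X$, on its paths, or on the dependence of the matrices $D_r$ on $x$.

\begin{theorem}\label{structure}
Let $X$ be a real random field on $U$. For almost every $x\in U$, every tangent field $Y$ of $X$ at $x$ has the following properties.
\begin{enumerate}
\item[(i)] It is operator scaling for some $E\in\cE$.
\item[(ii)] For each such $E$, there is a unique $E$-product for which $Y$ has $*$-stationary increments.
\end{enumerate}
In particular, if $E$ is nonresonant, $Y$ has stationary increments in the usual sense.
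\end{theorem}

The theorem follows from the next proposition, which compares the changes of scale at neighboring points. The auxiliary map $\Phi$ will be used in Section~\ref{MA}.

\begin{prop}\label{neigh}
For each $x$ in a set $U_0\subset U$, let $Y_x$ be a tangent field of $X$ at $x$, obtained with matrices $D_r(x)$. Let $\Phi$ be any map from $U_0$ to a separable metric space. For almost every $x\in U_0$ there are sets $F_m\subset U_0$ and numbers $\rho_m\in(0,1/m]$, $m\ge1$, with the following properties.
\begin{enumerate}
\item[(i)] For each $m$, $|F_m\cap B(x,r)|^*/|B(x,r)|\to1$ as $r\to0$.
\item[(ii)] Let $y_m\in F_m$ and $r_m\le\rho_m$ be such that $u_m=D_{r_m}(x)^{-1}(y_m-x)$ is bounded. Then $\Phi(y_m)\to\Phi(x)$, and a subsequence of the affine maps
$$
g_m(v)=u_m+D_{r_m}(x)^{-1}D_{r_m}(y_m)v
$$
converges to an element of $G(Y_x)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} Given positive rationals $p,T,R,r_0$ with $R>1$, let $F(p,T,R,r_0)$ be the set of $x\in U_0$ such that, for all $r\le r_0$,
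\begin{align}
\dP(|X_{x,r}(u)|>T)&\le p\quad\ \text{if }|u|\le1,\label{small}\\
\dP(|X_{x,r}(u)|>5T)&>3p\quad\text{if }|u|=R.\label{large}
\end{align}
These sets cover $U_0$. Indeed, by Proposition~\ref{lamperti} we may choose $p$ as in \eqref{growth} for $Y_x$. We then choose $T$ such that $\dP(|Y_x(u)|\ge T)<p$ on $\dB$, and $R$ such that $\dP(|Y_x(u)|>5T)>3p$ for $|u|=R$. By \eqref{tan} and the portmanteau theorem, \eqref{small} and \eqref{large} hold for small $r$.

\textbf{Step 2.} The engulfing property holds on $F(p,T,R,r_0)$. Let $x,y,r,s$ be as in \eqref{engulf}, and let $z\in B(x,r)\cap B(y,s)$. If the conclusion fails, the convex set $B(y,s)$ contains a point $w$ of the boundary of $B^R(x,r)$. By \eqref{small}, outside an event of probability at most $3p$,
\begin{align*}
|X(w)-X(x)|&\le|X(w)-X(y)|+|X(y)-X(z)|+|X(z)-X(x)|\\
&\le2Ts+Tr\le5Tr .
\end{align*}
This contradicts \eqref{large}.

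\textbf{Step 3.} For each $m$, split $U_0$ into countably many sets on which both $Y_y$ and $\Phi(y)$ range in sets of diameter at most $1/m$. Intersect these with the sets of Step 1, and with the sets
$$
\{y:\ \Delta(X_{y,r},Y_y)\le1/m\text{ for all }r\le\rho\},\qquad \rho\in\mathbb Q\cap(0,1/m].
$$
For each $m$ we obtain a countable cover of $U_0$ by sets with the engulfing property. Remove from $U_0$ the null sets given by Lemma~\ref{density} for all these sets. For a remaining point $x$, let $F_m$ be a set of the $m$th cover containing $x$, and let $\rho_m$ be the corresponding $\rho$. Then (i) holds.

In the situation of (ii), we have $\Phi(y_m)\to\Phi(x)$ and $\Delta(X_{y_m,r_m},Y_x)\le2/m$. Moreover $X_{y_m,r_m}=(X_{x,r_m})^{g_m}$ and $X_{x,r_m}\Rightarrow Y_x$. Lemma~\ref{types} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Part (i) is Proposition~\ref{lamperti}. Let $U_0$ be the set of points at which some tangent field fails (ii), and choose such a field $Y_x$ for each $x\in U_0$. Suppose that $x\in U_0$ satisfies the conclusion of Proposition~\ref{neigh}, and let $|b|<1$. By the density property we can choose $r_m\le\rho_m$ and $y_m\in F_m$ with $|u_m-b|\le1/m$. So some $g\in G(Y_x)$ has $g(0)=b$. Then Proposition~\ref{sym} shows that $Y_x$ satisfies (ii), a contradiction. Hence $U_0$ is null.
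\end{proof}

\begin{rem}
The description is exact. If $Y\in\cF$ is operator scaling for $E$ and has $*$-stationary increments for an $E$-product, then $Y$ is its own tangent field at every $x$, with $D_r=A(x)r^E$.
\end{rem}

\section{Admissible exponents and moving average representation}\label{MA}

Let $E:U\to\cE$ be a Borel map. Given a Borel map $P:U\to GL_d(\dR)$, put
$$
D_r(x)=r^{E(x)}P(x),\qquad N_{x,r}(w)=D_r(x)^{-1}D_r\bigl(x+D_r(x)w\bigr).
$$
In the affine coordinates in which $B(x,r)$ is the unit ball, the ellipsoid of the same scale centered at $w$ is $w+N_{x,r}(w)\dB$. Our condition is that its shape has a limit.

\begin{defi}\label{adm}
The map $E$ is \emph{admissible} if $P$ can be chosen so that, for almost every $x$, there is a continuous function $\Sigma_x$ on $\rd$ with positive definite values such that
\begin{equation}\label{shape}
N_{x,r}N_{x,r}^t\longrightarrow\Sigma_x\quad\text{locally in measure, as }r\to0 .
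\end{equation}
\end{defi}

From now on we assume that
\begin{equation}\label{VAP}
\text{for every $x\in U$, all the eigenvalues of $E(x)$ have real part larger than $1$.}
\end{equation}

\begin{theorem}\label{charac}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Some stochastically continuous random field on $U$ is locally operator scaling with exponent $E(x)$ at almost every $x$.
\item[(b)] The map $E$ is admissible.
\item[(c)] For every $\alpha\in(0,2]$ there is a symmetric $\alpha$-stable field with continuous paths such that, for almost every $x$, \eqref{LOS} holds in distribution in $C(\rd)$ with a nondegenerate limit.
\end{enumerate}
\end{theorem}

Clearly (c) implies (a). We first prove that (a) implies (b). The proof also shows that the group law depends only on $E$, and not on the field. Put
$$
M_{x,r}(u)=r^{-E(x)}\,r^{E(x+r^{E(x)}u)} .
$$

\begin{prop}\label{nec}
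Assume (a). For almost every $x$, let $L_x$ be the $E(x)$-product given by Theorem~\ref{structure} and $A_x$ the associated map. Then $E$ is admissible and, for almost every $x$, locally in measure in $u$,
\begin{equation}\label{blow}
r^{-E(x)}E\bigl(x+r^{E(x)}u\bigr)r^{E(x)}\longrightarrow A_x(u)E(x)A_x(u)^{-1}.
\end{equation}
The linear term in $u$ of the limit is $-L_x(E(x)u)$.
\end{prop}

\begin{proof}
The last assertion follows from Lemma~\ref{law} and \eqref{prod}. Let $U_0$ be a Borel set of full measure on which the tangent fields $Y_x$ exist. In this proof we use the ellipsoids $x+r^{E(x)}\dB$.

\textbf{Step 1.} The function $h_x(u)=\dE\min(|Y_x(u)|,1)$ is Borel in $(x,u)$, being a limit of Borel functions. It is continuous in $u$ and invariant under $K(Y_x)$. By \eqref{growth}, there is a least integer $n$ such that $O_x=\{h_x<1/n\}$ is bounded. Put $S(x)=\int_{O_x}uu^t\,du$, and $S=I$ outside $U_0$. Then $S$ is Borel and positive definite. Since the compact group $K(Y_x)$ preserves Lebesgue measure,
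$$
kS(x)k^t=S(x)\qquad\text{for all }k\in K(Y_x).
$$

\textbf{Step 2.} Apply Proposition~\ref{neigh} with $\Phi=(E,S)$. Fix a point $x$ satisfying its conclusion and that of Theorem~\ref{structure}, and write $E=E(x)$, $A=A_x$. Let $r_m\le\rho_m$ and $y_m=x+r_m^Eu_m\in F_m$ with $u_m\to u$. By Proposition~\ref{sym}, along a subsequence,
$$
M_m:=M_{x,r_m}(u_m)\to A(u)k\qquad\text{for some }k\in K(Y_x).
$$
Along this subsequence,
\begin{align}
M_mS(y_m)M_m^t&\to A(u)S(x)A(u)^t,\label{limS}\\
r_m^{-E}E(y_m)r_m^E=M_mE(y_m)M_m^{-1}&\to A(u)(E+\kappa)A(u)^{-1},\label{limE}
\end{align}
where $\kappa=kEk^{-1}-E$.

We claim that $\kappa=0$. Differentiating $kc^Ek^{-1}c^{-E}\in K(Y_x)$ at $c=1$ gives $\kappa\in\mathfrak k$. By Proposition~\ref{sym}(i), the matrices $\kappa_m=r_m^E\kappa r_m^{-E}$ are bounded. As $E(y_m)\to E$,
$$
\tr\bigl(\kappa\,r_m^{-E}E(y_m)r_m^E\bigr)=\tr(\kappa_mE(y_m))=\tr(\kappa E)+o(1).
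$$
On the other hand, $\kappa$ and $E$ preserve each $W_a$, while $A(u)^{\pm1}-I$ are raising. So by \eqref{limE} the same trace tends to $\tr(\kappa E)+\tr\kappa^2$. Thus $\tr\kappa^2=0$, and $\kappa=0$.

\textbf{Step 3.} We deduce that \eqref{blow} holds, and that
\begin{equation}\label{limS2}
M_{x,r}(u)S(x+r^Eu)M_{x,r}(u)^t\to A(u)S(x)A(u)^t
\end{equation}
locally in measure. Otherwise there are $\eta>0$, a compact set $Q$ and arbitrarily small $r$ such that one of the two errors exceeds $\eta$ on a Borel subset of $Q$ of measure at least $\eta$. We have $Q\subset c^E\dB$ for some $c$. By Proposition~\ref{neigh}(i), for each $m$ we can therefore find such an $r=r_m\le\rho_m$ and a point $u_m$ of this subset with $x+r_m^Eu_m\in F_m$. Passing to a subsequence, we contradict \eqref{limS} or \eqref{limE}.

Finally, \eqref{limS2} gives \eqref{shape} for $P=S^{1/2}$.
\end{proof}

For the converse we work on sets where the ellipsoids are uniformly compatible. Call a compact set $F\subset U$ \emph{regular} (for $P$) if there are an integer $\nu\ge2$ and a number $r_0=\nu^{-j_0}$, $j_0\ge1$, such that the following holds for $x,y\in F$, with $\gamma=1+1/\nu$.
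\begin{enumerate}
\item[(R1)] $\|P(x)^{\pm1}\|\le\nu$ and, for $0<t\le1$,
$$\|D_r(x)^{-1}D_{tr}(x)\|\le\nu t^\gamma,\qquad \|D_{tr}(x)^{-1}D_r(x)\|\le\nu t^{-\nu}.$$
\item[(R2)] If $r=\nu^{-j}$ with $j\ge j_0$, and $B(x,r)$ meets $B(y,r)$, then $\|D_r(x)^{-1}D_r(y)\|\le\nu^2$.
\end{enumerate}
The matrices in (R1) do not depend on $r$. By \eqref{VAP}, (R1) holds at any given point for all large $\nu$. It implies that $B(x,s)\subset B(x,r)$ for $s\le r/\nu$.

Let $x,y\in F$ and $r,s\le r_0/\nu$, and suppose that $B(x,r)$ meets $B(y,s)$. Apply (R2) at the smallest power of $1/\nu$ that is at least $\nu\max(r,s)$, and then (R1). We get
\begin{equation}\label{comp}
\|D_r(x)^{-1}D_s(y)\|\le\nu^{2\nu+4}\,\omega(s/r),\qquad\text{where }\omega(t)=\max(t^\gamma,t^\nu).
\end{equation}
In particular, the engulfing property holds on $F$.

\begin{lemma}\label{pieces}
If \eqref{shape} holds almost everywhere, then $U$ is, up to a null set, a countable disjoint union of regular sets.
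\end{lemma}
\begin{proof} See the Appendix. \end{proof}

Let $F$ be regular and $0<r_1\le r_0/\nu$. Let $\chi:\rd\to[0,1]$ be Borel and vanish outside $F$. Let $\phi(v)=\max(1-|v|,0)$, and let $W$ be a Gaussian white noise with control measure $dy\,dr/r$. Our building block is the moving average
\begin{equation}\label{MAfield}
X_\chi(z)=\int_0^{r_1}\!\!\int_F\frac{r\,\chi(y)}{|\det D_r(y)|^{1/2}}\;\phi\bigl(D_r(y)^{-1}(z-y)\bigr)\,W(dy,dr),\qquad z\in\rd .
\end{equation}

\begin{prop}\label{block}
The field $X_\chi$ is well defined, and it has a continuous modification with the following properties.
\begin{enumerate}
\item[(i)] It vanishes at distance more than $\nu^2r_1^\gamma$ from $F$, and $\dE\sup|X_\chi|<\infty$.
\item[(ii)] Outside $F$ it is locally H\"older of every order $\beta<1$.
\item[(iii)] Let $x\in F$ satisfy \eqref{shape}, and suppose that $\chi(x+D_r(x)\,\cdot)\to\chi(x)$ locally in measure. Then $X_\chi$ satisfies \eqref{LOS} at $x$, in distribution in $C(\rd)$. The limit is centered Gaussian, and it is nondegenerate if $\chi(x)>0$.
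\end{enumerate}
\end{prop}

\begin{proof}
Constants $C$ depend only on $\nu$ and $d$.

\textbf{Step 1.} For $z\in\rd$ and $r\le r_1$, let $F(z,r)=\{y\in F:z\in B(y,r)\}$. If $y_0$ is a point of this set, then \eqref{comp} gives $F(z,r)\subset B^C(y_0,r)$ and $|\det D_r(y)|\ge C^{-1}|\det D_r(y_0)|$ on $F(z,r)$. Hence
\begin{equation}\label{mass}
\int_{F(z,r)}\frac{dy}{|\det D_r(y)|}\le C .
\end{equation}
So $X_\chi$ is well defined. Since $\phi$ is bounded, Lipschitz and supported in $\dB$,
\begin{equation}\label{var}
\dE|X_\chi(z)-X_\chi(z')|^2\le C\int_0^{r_1}\sup_{y\in F(z,r)\cup F(z',r)}\min\bigl(1,|D_r(y)^{-1}(z-z')|\bigr)^2\,r\,dr ,
\end{equation}
where an empty supremum is $0$.

By (R1), $\|D_r(y)\|\le\nu^2r^\gamma$ and $\|D_r(y)^{-1}\|\le\nu^2r^{-\nu}$. The second bound shows that \eqref{var} is at most $C|z-z'|^{2/\nu}$. Kolmogorov's criterion gives a continuous modification, and the first bound gives (i). Near a point outside $F$, only values of $r$ bounded away from $0$ contribute. There the variance is $O(|z-z'|^2)$, which gives (ii).

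\textbf{Step 2.} Let $x$ be as in (iii). Put $\tilde E=P(x)^{-1}E(x)P(x)$ and
$$
Z_\eps(u)=\eps^{-1}\bigl(X_\chi(x+D_\eps(x)u)-X_\chi(x)\bigr).
$$
We have $Z_\eps(c^{\tilde E}u)=cZ_{c\eps}(u)$. So it suffices to prove that $Z_\eps$ converges in $C(\dB)$, and to check nondegeneracy on $\dB$.

Let $u,u'\in\dB$ and $\eps\le r_1$, and put $r=\eps s$ in \eqref{var}. Each ellipsoid $B(y,\eps s)$ that contributes meets $B(x,\eps)$. By \eqref{comp},
$$
\dE|Z_\eps(u)-Z_\eps(u')|^2\le C\int_0^\infty\min\bigl(1,|u-u'|\,\omega(1/s)\bigr)^2s\,ds\le C|u-u'|^{2/\nu}.
$$
The integral converges at infinity because $\gamma>1$. Thus the Gaussian family $(Z_\eps)$ is tight in $C(\dB)$.

\textbf{Step 3.} It remains to find the limit of the covariances. Substitute $r=\eps s$ and $y=x+D_{\eps s}(x)w$, and write $N=N_{x,\eps s}(w)$. Then
$$
\dE Z_\eps(u)Z_\eps(u')=\int_0^{r_1/\eps}J_\eps(s)\,s\,ds,\qquad J_\eps(s)=\int_\rd\chi(y)^2f_uf_{u'}\frac{dw}{|\det N|},
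$$
where $f_u=\phi\bigl(N^{-1}(s^{-\tilde E}u-w)\bigr)-\phi(N^{-1}w)$. As in Step 2, $|J_\eps(s)|\le C\min(1,s^{-2\gamma})$.

Fix $s$. Where the integrand of $J_\eps(s)$ is not zero, $y\in F$ and $B(y,\eps s)$ meets $B(x,\eps)$. By \eqref{comp} and (R1), $|w|$ and $\|N^{\pm1}\|$ are then bounded independently of $\eps$. As $\phi$ is radial, the integrand depends on $N$ only through $NN^t$. It therefore converges in measure, by \eqref{shape} and the assumption on $\chi$. Two applications of dominated convergence give
$$
\lim_{\eps\to0}\dE Z_\eps(u)Z_\eps(u')=\chi(x)^2\int_0^\infty\!\!\int_\rd\bar f_u\bar f_{u'}\,\frac{dw}{(\det\Sigma_x(w))^{1/2}}\,s\,ds ,
$$
where $\bar f_u$ is $f_u$ with $N$ replaced by $\Sigma_x(w)^{1/2}$. If $u\ne0$, then $\bar f_u\to-1$ as $(w,s)\to(0,0)$. So the limiting variance is positive when $\chi(x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charac}]
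We have to show that (b) implies (c). Let $F_1,F_2,\dots$ be the regular sets of Lemma~\ref{pieces}. Let $2\delta_m$ be the minimum of $1$ and the distance from $F_m$ to $F_1\cup\dots\cup F_{m-1}$. Let $X_m$ be independent fields of the form \eqref{MAfield}, with $\chi=\mathbf 1_{F_m}$. We take $r_1$ so small that $X_m$ vanishes at distance at least $\delta_m$ from $F_m$. Choose $c_m>0$ with $c_m\dE\sup|X_m|\le2^{-m}\delta_m$. The series
$$
X=\sum_mc_mX_m
$$
converges uniformly almost surely, and it defines a continuous centered Gaussian field.

By Lemma~\ref{density}, almost every $x\in F_n$ satisfies the assumptions of Proposition~\ref{block}(iii) for $X_n$. Fix such a point. For $m>n$, the field $X_m$ vanishes within distance $\delta_m$ of $x$. Hence
$$
\sum_{m>n}c_m|X_m(z)|\le|z-x|\sum_mc_m\delta_m^{-1}\sup|X_m| ,
$$
and the last sum is almost surely finite. The fields $X_m$ with $m<n$ are covered by Proposition~\ref{block}(ii). So, almost surely, the increment of $X-c_nX_n$ between $x$ and $z$ is $O(|z-x|^\beta)$ for every $\beta<1$. By \eqref{VAP}, $\|r^{E(x)}\|^\beta=o(r)$ for $\beta$ close to $1$. Thus $X-c_nX_n$ does not contribute to the limit in \eqref{LOS}, which proves (c) for $\alpha=2$.

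For $\alpha<2$, take the sub-Gaussian field $\zeta^{1/2}X$, where $\zeta$ is a positive $(\alpha/2)$-stable variable independent of $X$. This field is symmetric $\alpha$-stable \cite[Section 3.7]{ST}.
\end{proof}

\begin{exple}[Every homogeneous group occurs]
Let $E_0$ satisfy \eqref{VAP} and let $L$ be an $E_0$-product. Put $E(x)=A(x)E_0A(x)^{-1}$ and $P(x)=A(x)$. By Lemma~\ref{law}, $N_{x,r}(w)=A(w)$ for all $x$ and $r$, so $E$ is admissible. Moreover
$$
D_r(x)^{-1}E\bigl(x+D_r(x)w\bigr)D_r(x)=A(w)E_0A(w)^{-1}.
$$
By \eqref{blow}, the group law at almost every $x$ is the image of $*$ under $A(x)$.

Now let $\rd$ carry a Lie bracket having a derivation $E_0\in\cE$, which we may rescale so that \eqref{VAP} holds. The classical formula $L(u)v=E_0^{-1}[u,E_0v]$ (see \cite{Burde}) defines an $E_0$-product with $L(u)v-L(v)u=[u,v]$. Hence every homogeneous group, and in particular every Carnot group, occurs almost everywhere for some continuous Gaussian field.
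\end{exple}

\begin{rem}
Admissibility forces regularity on a merely Borel exponent. Let $d=2$, and suppose that $E(x)$ has constant eigenvalues $a_1<a_2$ with $a_2\ne2a_1$. Then the limit in \eqref{blow} is $E(x)$. It follows that the angle between the $a_1$-eigenlines at $x$ and at $x+r^{E(x)}u$ is $o(r^{a_2-a_1})$, locally in measure in $u$, for almost every $x$.
\end{rem}

\section{Smooth exponents and H\"older regularity}\label{HR}

For smooth $E$, admissibility is a condition on the differential $dE_x$. No assumption is made on the multiplicities or on the Jordan form. For $\sigma\ge0$ put
$$
T_{x,\sigma}(u)=e^{\sigma E(x)}\,dE_x\bigl(e^{-\sigma E(x)}u\bigr)\,e^{-\sigma E(x)} .
$$

\begin{theorem}\label{smooth}
Let $E$ be of class $C^\infty$ and satisfy \eqref{VAP}.
\begin{enumerate}
\item[(i)] The map $E$ is admissible if and only if $T_x=\lim_{\sigma\to\infty}T_{x,\sigma}$ exists for almost every $x$. In that case $L_x(u)=-T_x(E(x)^{-1}u)$ for almost every $x$.
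\item[(ii)] Suppose that the limit exists for every $x$, and that $\sup_\sigma\|T_{x,\sigma}\|$ is locally bounded. Then statement (c) of Theorem~\ref{charac} holds with ``every $x$'' in place of ``almost every $x$''.
\end{enumerate}
\end{theorem}

If the values of $E$ commute, then $T_{x,\sigma}(u)=dE_x(e^{-\sigma E(x)}u)\to0$, and (ii) applies. This is the situation of \cite{BLS}.

\begin{proof}
\textbf{Step 1.} Let $E$ be admissible. By Theorem~\ref{charac}, \eqref{blow} holds for almost every $x$. By Taylor's formula at a sufficiently high order $n$, the left side of \eqref{blow} is a polynomial in $u$ of degree at most $n$, plus a term tending to $0$ uniformly on $\dB$. The linear part of this polynomial is $T_{x,\log(1/r)}$. For polynomials of bounded degree, convergence in measure on $\dB$ implies convergence of the coefficients. So $T_x(u)$ exists and equals $-L_x(E(x)u)$.

\textbf{Step 2.} Conversely, assume that the limit exists almost everywhere, and fix a point $x$ where it exists. We have $T_{y,\sigma}=e^{\sigma\cA(y)}dE_y$, where $\cA(y)$ is the linear operator given by
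$$
(\cA(y)T)(u)=[E(y),T(u)]-T(E(y)u).
$$
Choose $\eta\in(0,1/2)$ smaller than all the positive real parts of eigenvalues of $\cA(x)$. Let $\mathcal C$ be a rectangular contour with right side on $\{\Re\zeta=\eta\}$, enclosing all the eigenvalues of $\cA(x)$ with nonpositive real part.

For $y$ near $x$, the eigenvalues of $\cA(y)$ outside $\mathcal C$ have positive real part. The spectral component of $dE_y$ associated with them vanishes whenever $T_{y,\sigma}$ converges. It is continuous in $y$, so it vanishes for all $y$ near $x$. Therefore
$$
T_{y,\sigma}=\frac1{2\pi i}\oint_{\mathcal C}e^{\sigma\zeta}(\zeta-\cA(y))^{-1}dE_y\,d\zeta ,
$$
and, for a constant $C_x$ and all $y$ near $x$,
\begin{equation}\label{Tlip}
\|T_{y,\sigma}-T_{x,\sigma}\|\le C_xe^{\sigma/2}|y-x| .
\end{equation}

\textbf{Step 3.} Write $r=e^{-t}$. Let $\Theta_{y,t}(v)$ be $r^{-E(y)}$ times the derivative at $y$ of $z\mapsto r^{E(z)}$ in the direction $r^{E(y)}v$. Duhamel's formula gives
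\begin{equation}\label{Theta}
\Theta_{y,t}(v)=-\int_0^tT_{y,t-\sigma}\bigl(e^{-\sigma E(y)}v\bigr)\,d\sigma .
\end{equation}
By \eqref{Tlip} and dominated convergence, $\Theta_{y,t}$ tends to $\Theta=-T_x\circ E(x)^{-1}$ as $t\to\infty$, uniformly for $|y-x|\le e^{-t}$.

Let $u\in\dB$ and $0\le\lambda\le1$. Put $y_\lambda=x+\lambda r^{E(x)}u$ and $M(\lambda)=M_{x,r}(\lambda u)$. By \eqref{VAP}, $|y_\lambda-x|\le e^{-t}$ for large $t$. Since $r^{E(x)}u=r^{E(y_\lambda)}M(\lambda)^{-1}u$,
\begin{equation}\label{ODE}
M'(\lambda)=M(\lambda)\,\Theta_{y_\lambda,t}\bigl(M(\lambda)^{-1}u\bigr),\qquad M(0)=I .
\end{equation}
If $\delta$ is small, $|u|\le\delta$ and $t$ is large, the solution stays within distance $1/2$ of $I$. By Gronwall's lemma it converges, uniformly in $u$, to the solution of the same equation with $\Theta$ in place of $\Theta_{y_\lambda,t}$. Thus $M_{x,r}$ converges uniformly on $\delta\dB$ to a continuous function with invertible values. The identity
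$$
M_{x,r}\bigl(c^{E(x)}u\bigr)=c^{E(x)}M_{x,cr}(u)\,c^{-E(y)},\qquad y=x+(cr)^{E(x)}u,
$$
extends this to all compact sets. So \eqref{shape} holds at $x$ for any constant $P$, which proves (i).

\textbf{Step 4.} Under the assumptions of (ii), \eqref{Theta} shows that $\Theta_{y,t}$ is bounded uniformly in $t$ and locally uniformly in $y$. Let $F\subset U$ be compact. By \eqref{ODE} there is $\delta>0$ such that $\|M_{x,r}(u)^{\pm1}\|\le2$ for $x\in F$, $|u|\le\delta$ and $r$ small. Take $P=\delta I$. If $x,y\in F$ and $z\in B(x,r)\cap B(y,r)$, then
$$
\|D_r(x)^{-1}D_r(y)\|\le\|D_r(x)^{-1}D_r(z)\|\,\|D_r(z)^{-1}D_r(y)\|\le4 .
$$
Property (R1) holds on $F$ by compactness. So $F$ is regular.

Let $(\chi_n)$ be a continuous, locally finite partition of unity on $U$ with compact supports. Let $X$ be the sum of independent fields $X_{\chi_n}$, with the numbers $r_1$ so small that the sum is locally finite. At any point $x$, Proposition~\ref{block} shows that each term satisfies \eqref{LOS}, and that at least one limit is nondegenerate. By independence, the sum has a nondegenerate limit. For $\alpha<2$ we multiply by $\zeta^{1/2}$ as before.
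\end{proof}

The regularity of the fields just constructed is described by $E(x)$, in the same way as in \cite{BL} for a constant matrix. For $v\ne0$, let $a_x(v)$ be the largest $a$ such that $v$ has a nonzero component in the subspace $W_a$ of $E(x)$.

\begin{prop}\label{holder}
Let $X$ be a continuous centered Gaussian field satisfying \eqref{LOS} at $x$ in $C(\rd)$, with a nondegenerate limit. Put $\tau=\tau_{E(x)}(z-x)$. As $z\to x$, we have $\dE|X(z)-X(x)|^2\asymp\tau^2$ and, almost surely,
$$
|X(z)-X(x)|=O\Bigl(\tau\sqrt{\log\log(1/\tau)}\Bigr).
$$
For each $v\ne0$, the pointwise H\"older exponent of $t\mapsto X(x+tv)$ at $0$ is almost surely $1/a_x(v)$.
\end{prop}
\begin{proof}
The variance of $X_{x,r}$ converges uniformly on $S_{E(x)}$ to a positive continuous function. This gives the first claim. The suprema of $|X_{x,r}|$ over $\{\tau_{E(x)}\le1\}$ are tight, so by Fernique's theorem they have uniformly Gaussian tails for small $r$. The Borel--Cantelli lemma along $r=2^{-j}$ gives the second claim.

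Finally, $|r^{-E(x)}v|=r^{-a_x(v)+o(1)}$ as $r\to0$, so that $\tau_{E(x)}(tv)=|t|^{1/a_x(v)+o(1)}$. The second claim shows that the exponent is at least $1/a_x(v)$. By the first, $|X(x+tv)-X(x)|/|t|^\beta\to\infty$ in probability for every $\beta>1/a_x(v)$.
\end{proof}

The same exponents hold for the stable fields $\zeta^{1/2}X$. We now return to Example~\ref{exframe}. Define $\Gamma_{ij}^k$ by $\partial_{e_i}e_j=\sum_k\Gamma_{ij}^ke_k$, where $\partial_{e_i}$ is the ordinary directional derivative. For $v=\sum_jv_je_j(x)$ put $\tau_x(v)=\sum_j|v_j|^{H_j(x)}$. By homogeneity, $\tau_x$ is comparable to $\tau_{E(x)}$.

\begin{cor}\label{frames}
In the setting of Example~\ref{exframe}, the following statements are equivalent.
\begin{enumerate}
\item[(i)] For all $i,j,k$, we have $\Gamma_{ij}^k=0$ wherever $1/H_k>1/H_i+1/H_j$.
\item[(ii)] Some continuous Gaussian field is locally operator scaling with exponent $E(x)$ at every $x$.
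\item[(iii)] Some stochastically continuous field is locally operator scaling with exponent $E(x)$ at almost every $x$.
\item[(iv)] For some $p>0$ there is a field $X$, continuous in $L^p$, such that for almost every $x$
$$
\|X(z)-X(x)\|_{L^p}=\tau_x(z-x)^{1+o(1)}\qquad\text{as }z\to x .
$$
\end{enumerate}
In case (iii), for almost every $x$, we have $L_x(e_i)e_j=\sum_k\Gamma_{ij}^ke_k$, the sum being over the indices $k$ with $1/H_k=1/H_i+1/H_j$ at $x$.
\end{cor}

\begin{proof}
Differentiating $Ee_j=a_je_j$ along $e_i$, we find
$$
T_{x,\sigma}(e_i)e_j=e^{-\sigma a_i}(\partial_{e_i}a_j)\,e_j+\sum_ke^{\sigma(a_k-a_i-a_j)}(a_j-a_k)\Gamma_{ij}^k\,e_k .
$$
Under (i), this converges at every point and is locally bounded uniformly in $\sigma$. So Theorem~\ref{smooth}(ii) gives (ii), and with Proposition~\ref{holder} it gives (iv). Clearly (ii) implies (iii). Under (iii), Theorems~\ref{charac} and~\ref{smooth}(i) show that $\Gamma_{ij}^k$ vanishes almost everywhere on the open set $\{a_k>a_i+a_j\}$, which gives (i). The formula for $L_x$ follows from $L_x(e_i)=-T_x(e_i)/a_i$.

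It remains to deduce (i) from (iv). Suppose that $\Gamma_{ij}^k\ne0$ and $a_k>a_i+a_j$ at a point $x_0$. In particular $k\notin\{i,j\}$. Write $h_l=H_l(x_0)$ and $\rho(x,z)=\|X(z)-X(x)\|_{L^p}$. Let $\eps>0$. Let $V$ be a closed ball around $x_0$ on which $\Gamma_{ij}^k$ does not vanish and $|H_l-h_l|\le\eps$ for all $l$. For small $\delta$, the compact set $F$ of points $x\in V$ such that
$$
\tau_x(v)^{1+\eps}\le\rho(x,x+v)\le\tau_x(v)^{1-\eps}\qquad\text{for all }|v|\le\delta
$$
has positive measure.

As $t\to0$, the map $x\mapsto x+te_i(x)$ tends to the identity in $C^1$. The image of $F$ lies in a shrinking neighborhood of $F$, and its measure tends to $|F|$. So for every small $t>0$ there is $x\in F$ with $y=x+te_i(x)\in F$. Put $b=h_i/h_j$ and $z=y+t^be_j(y)$. Both $\rho(x,y)$ and $\rho(y,z)$ are at most $t^{h_i-O(\eps)}$, and hence so is $\rho(x,z)$.

However, the $k$th coordinate of $z-x$ in the frame at $x$ is $t^{1+b}(\Gamma_{ij}^k(x)+O(t))$. Therefore $\rho(x,z)\ge t^{(1+b)h_k+O(\eps)}$. Since $(1+b)h_k<h_i$, this is a contradiction when $\eps$ and $t$ are small.
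\end{proof}

In particular, there is no constraint on the frame when $\max_jH_j\le2\min_jH_j$. The weights in (i) add up as those of commutators in \cite{NSW}. But the condition bears on the derivatives $\partial_{e_i}e_j$ themselves, and not only on the brackets, because the changes of scale are linear.

\begin{exple}[The plane]
Let $d=2$ and $H_1\ge H_2$. The only condition is that the integral curves of $e_1$ be straight wherever $H_1>2H_2$. If $U=\dR^2$ and $H_1>2H_2$ everywhere, these curves are disjoint full lines, so the direction of $e_1$ must be constant.

If $H_1=2H_2$, any frame is allowed. In the coordinates of the frame at $x$, the group law is
$$
u*v=\bigl(u_1+v_1,\ u_2+v_2+\Gamma_{11}^2(x)\,u_1v_1\bigr).
$$
By the uniqueness in Theorem~\ref{structure}, at almost every point where the curves bend, the tangent field does not have stationary increments. So the conclusion of Falconer's theorem fails for matrix dilations, even for continuous Gaussian fields in the plane.
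\end{exple}

\begin{exple}[A contact structure]
In $\dR^3$ take $e_1=(1,0,0)$, $e_2=(0,1,x_1)$, $e_3=(0,0,1)$, and constant indices. The only nonzero coefficient is $\Gamma_{12}^3=1$. A field exists if and only if $1/H_3\le1/H_1+1/H_2$. In the case of equality, the tangent fields have stationary increments for the Heisenberg law $u*v=u+v+u_1v_2\,e_3$.
\end{exple}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{types}]
We may assume that $b_n\to b$. Suppose that $\|M_n\|\to\infty$ along a subsequence. Along a further subsequence, there are $v_n\to0$ with $M_nv_n\to\theta\neq0$. For each $\lambda\in\dR$, the variable $Y_n^{g_n}(\lambda v_n)$ converges in distribution both to $Y'(0)=0$ and to $Y(b+\lambda\theta)-Y(b)$. Hence $Y(b+\lambda\theta)=Y(b)$ almost surely. If $b=0$, this contradicts the nondegeneracy of $Y$. If $Y$ is operator scaling, it contradicts \eqref{growth}.

So a subsequence of $(g_n)$ converges to an affine map $g(v)=b+Mv$, and $Y^g\eqd Y'$. If $Mv=0$, then $Y'(v)=0$ almost surely, so $v=0$. Thus $g$ is invertible.
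\end{proof}

\begin{proof}[Proof of Lemma~\ref{density}]
We may assume that $F$ is bounded. Let $G\supset F$ be a bounded measurable hull, so that $|G\cap B|=|F\cap B|^*$ for all measurable $B$. Fix $\eta>0$. Let $Z$ be the set of $x\in F$ such that
\begin{equation}\label{bad}
|B(x,r)\setminus G|>\eta|B(x,r)|
\end{equation}
for arbitrarily small $r$. Let $O\supset G$ be open. For each $x\in Z$ choose $r_x\le r_0$ satisfying \eqref{bad}, with $B(x,r_x)\subset O$.

For $j=0,1,\dots$ in turn, consider the ellipsoids with $2^{-j-1}r_0<r_x\le2^{-j}r_0$ that are disjoint from those already selected, and select a maximal disjoint family among them. We obtain countably many disjoint ellipsoids $B(x_i,r_i)$. Each $B(x,r_x)$ meets one of them with $r_x\le2r_i$. By \eqref{engulf}, $Z\subset\bigcup_iB^R(x_i,r_i)$, so
$$
|Z|^*\le R^d\sum_i|B(x_i,r_i)|\le R^d\eta^{-1}|O\setminus G| .
$$
The right side can be made arbitrarily small.
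\end{proof}

\begin{proof}[Proof of Lemma~\ref{law}]
By \eqref{prod}, $\mathfrak n=\{(L(b),b):b\in\rd\}$ is a Lie algebra. It has the stated bracket and is invariant under conjugation by $c^E$. Since each $L(b)$ is raising, the elements of $\mathfrak n$ are simultaneously strictly triangular. So $\exp\mathfrak n$ is a nilpotent group. The map $\exp(L(b),b)$ has linear part $e^{L(b)}$, and it sends $0$ to
$$
u=\sum_{k\ge0}\frac{L(b)^kb}{(k+1)!}.
$$
The component of $u$ in $W_a$ is that of $b$, plus a polynomial in the components of $b$ in the spaces $W_{a'}$ with $a'<a$. Hence $b\mapsto u$ is a polynomial bijection with polynomial inverse, and $b=u+O(|u|^2)$. The action is thus simply transitive, and $A(u)=e^{L(b)}$. The remaining identities express that $\exp\mathfrak n$ is a group normalized by $c^E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pieces}]
Fix integers $\nu\ge2$ and $j_0\ge1$, and put $\Lambda=\nu^{\nu+3}$. Call $z$ \emph{good} for $(x,r)$ if $z\in U$ and $\|(D_r(x)^{-1}D_r(z))^{\pm1}\|\le\nu$. Consider the Borel set of points $x$ satisfying (R1) and such that, for every $r=\nu^{-j}$ with $j\ge j_0$,
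\begin{equation}\label{good}
\bigl|\{z\in B^2(x,r):\ z\text{ is not good for }(x,r)\}\bigr|<\tfrac12\Lambda^{-2d}\,|B(x,r)| .
\end{equation}
As $\nu$ and $j_0$ vary, these sets cover almost all of $U$. Indeed, if $x$ satisfies \eqref{shape}, choose $\nu$ such that (R1) holds and $\|\Sigma_x^{\pm1}\|<\nu^2$ on $2\dB$, and then take $j_0$ large.

Split each of these sets into countably many Borel sets $F$ on which $\|D_{r_0}(x)^{-1}D_{r_0}(y)\|\le2$, where $r_0=\nu^{-j_0}$. We prove (R2) on $F$ by induction on $j$. The case $j=j_0$ is clear.

Let $r=\nu^{-j}$ with $j>j_0$, and let $z\in B(x,r)\cap B(y,r)$. Then $z\in B(x,\nu r)\cap B(y,\nu r)$. The induction hypothesis and (R1) give the crude bound
$$
\|(D_r(x)^{-1}D_r(y))^{\pm1}\|\le\Lambda .
$$
So the ellipsoid $Z=z+\Lambda^{-1}D_r(x)\dB$ lies in $B^2(x,r)\cap B^2(y,r)$, and
$$
|Z|\ge\Lambda^{-2d}\max\bigl(|B(x,r)|,|B(y,r)|\bigr).
$$
By \eqref{good}, some $w\in Z$ is good for both $(x,r)$ and $(y,r)$. Hence
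$$
\|D_r(x)^{-1}D_r(y)\|\le\|D_r(x)^{-1}D_r(w)\|\,\|D_r(w)^{-1}D_r(y)\|\le\nu^2 ,
$$
which completes the induction.

Properties (R1) and (R2) pass to subsets. It remains to make the sets $F$ disjoint, and to exhaust each of them, up to a null set, by disjoint compact sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJR} A. Benassi, S. Jaffard and D. Roux. Elliptic Gaussian random processes. \emph{Rev. Mat. Iberoamericana} 13 (1997).

\bibitem{Benson} D. A. Benson, M. M. Meerschaert, B. Baeumer and H.-P. Scheffler. Aquifer operator scaling and the effect on solute mixing and dispersion. \emph{Water Resour. Res.} 42 (2006).

\bibitem{BL} H. Bierm\'e and C. Lacaux. H\"older regularity for operator scaling stable random fields. \emph{Stochastic Process. Appl.} 119 (2009); arXiv:math/0702050.

\bibitem{BL15} H. Bierm\'e and C. Lacaux. Modulus of continuity of some conditionally sub-Gaussian fields, application to stable random fields. \emph{Bernoulli} 21 (2015).

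\bibitem{BLS} H. Bierm\'e, C. Lacaux and H.-P. Scheffler. Multi-operator scaling random fields. \emph{Stochastic Process. Appl.} 121 (2011).

\bibitem{BMS} H. Bierm\'e, M. M. Meerschaert and H.-P. Scheffler. Operator scaling stable random fields. \emph{Stochastic Process. Appl.} 117 (2007).

\bibitem{BE} A. Bonami and A. Estrade. Anisotropic analysis of some Gaussian models. \emph{J. Fourier Anal. Appl.} 9 (2003).

\bibitem{BLW} M. Bownik, B. Li and T. Weissblat. A characterization of spaces of homogeneous type induced by continuous ellipsoid covers of $\dR^n$. arXiv:2102.04602.

\bibitem{Buliga} M. Buliga. Dilatation structures I. Fundamentals. arXiv:math/0608536.

\bibitem{Burde} D. Burde. Left-symmetric algebras, or pre-Lie algebras in geometry and physics. \emph{Cent. Eur. J. Math.} 4 (2006).

\bibitem{Chi} Z. Chi. Construction of stationary self-similar generalized fields by random wavelet expansion. \emph{Probab. Theory Related Fields} 121 (2001).

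\bibitem{DDP} W. Dahmen, S. Dekel and P. Petrushev. Two-level-split decomposition of anisotropic Besov spaces. \emph{Constr. Approx.} 31 (2010).

\bibitem{DP} Yu. Davydov and V. Paulauskas. Lamperti-type theorems for random fields. \emph{Theory Probab. Appl.} 63 (2019).

\bibitem{DMP} G. Didier, M. M. Meerschaert and V. Pipiras. Exponents of operator self-similar random fields. \emph{J. Math. Anal. Appl.} 448 (2017).

\bibitem{Fal1} K. J. Falconer. Tangent fields and the local structure of random fields. \emph{J. Theoret. Probab.} 15 (2002).

\bibitem{Fal2} K. J. Falconer. The local structure of random processes. \emph{J. London Math. Soc.} 67 (2003).

\bibitem{LD} E. Le Donne. Metric spaces with unique tangents. \emph{Ann. Acad. Sci. Fenn. Math.} 36 (2011).

\bibitem{LDNG} E. Le Donne and S. Nicolussi Golo. Metric Lie groups admitting dilations. arXiv:1901.02559.

\bibitem{LWX} Y. Li, W. Wang and Y. Xiao. Exact moduli of continuity for operator-scaling Gaussian random fields. \emph{Bernoulli} 21 (2015).

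\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler. \emph{Limit Distributions for Sums of Independent Random Vectors}. Wiley, 2001.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger. Balls and metrics defined by vector fields I: basic properties. \emph{Acta Math.} 155 (1985).

\bibitem{PLV} R. F. Peltier and J. L\'evy V\'ehel. Multifractional Brownian motion: definition and preliminary results. INRIA Research Report 2645 (1995).

\bibitem{Pol1} K. Polisano, M. Clausel, V. Perrier and L. Condat. Texture modeling by Gaussian fields with prescribed local orientation. arXiv:1405.5891.

\bibitem{Pol2} K. Polisano, M. Clausel, V. Perrier and L. Condat. Riesz-based orientation of localizable Gaussian fields. arXiv:1708.00267.

\bibitem{Preiss} D. Preiss. Geometry of measures in $\dR^n$: distribution, rectifiability, and densities. \emph{Ann. of Math.} 125 (1987).

\bibitem{ST} G. Samorodnitsky and M. S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.

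\bibitem{SSH} J. Shen, S. Stoev and T. Hsing. Tangent fields, intrinsic stationarity, and self-similarity. \emph{Electron. J. Probab.} 27 (2022); arXiv:2010.14715.

\bibitem{Siebert} E. Siebert. Contractive automorphisms on locally compact groups. \emph{Math. Z.} 191 (1986).

\end{thebibliography}

\end{document}
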